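\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=red}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Kap}{Kap}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{The Kapranov rank of finite projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

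\begin{abstract}
The Kapranov rank of a real matrix is the least rank of a matrix of power series whose entries have the given valuations. Incidence matrices of finite projective planes are the standard examples in which it exceeds the tropical rank, which for these matrices is three. Guterman and Shitov asked how their Kapranov rank grows with the order $q$ of the plane. We answer this question over the real and complex numbers for all Desarguesian planes, and more generally for all translation planes: the Kapranov rank is $q^{1/2+o(1)}$. It is $\Theta(\sqrt q)$ for Desarguesian planes of prime or square order. The lower bound, $\sqrt q+1$, holds for every projective plane and every ground field of characteristic zero. It comes from applying the eigenvalue bound of the plane to the tensor squares of vectors in isotropic position. The upper bound improves on the generic bound $q+2$ by splitting the equation of a line into two sides that each have small rank.
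\end{abstract}

\section{Introduction}

This paper concerns the \emph{Kapranov rank}, a notion of matrix rank from tropical geometry. We find its growth exponent, over the real and complex numbers, for the incidence matrices of Desarguesian and translation planes.

The Kapranov rank was introduced by Develin, Santos and Sturmfels \cite{DSS05}. Informally, we are told the order of magnitude of each entry of a matrix, and we ask how small the rank of the matrix can be. One lower bound is the \emph{tropical rank}: the size of the largest square submatrix whose determinant has a single dominant term, so that no choice of entries can make it vanish. The two ranks can differ, because the cancellations needed in different minors may be incompatible. The precise definition is as follows.

\begin{definition}\label{def:kap}
Let $\F$ be a field, called the \emph{ground field}. Let $\F\{\{t\}\}$ be the field of series $\sum_{e\in\R}c_et^e$ with coefficients in $\F$ and well-ordered support, and let $\val$ denote the least exponent in a nonzero series. A \emph{lift} of a real matrix $M$ is a matrix $\widetilde A$ over $\F\{\{t\}\}$ with $\val\widetilde A_{ij}=M_{ij}$ for all $i,j$. The \emph{Kapranov rank} $\Kap_\F(M)$ is the least rank of a lift of $M$.

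For a projective plane $\Pi$ of order $q$, let $I(\Pi)$ be its $n\times n$ incidence matrix, where $n=q^2+q+1$. Its $(P,L)$ entry is $1$ if the point $P$ lies on the line $L$, and $0$ otherwise. We write $\Kap_\F(\Pi)$ for $\Kap_\F(I(\Pi))$.
\end{definition}

\begin{remark}[Zero patterns]\label{rem:pattern}
When $\F$ is infinite, the power series can be eliminated (Lemma~\ref{lem:pattern}). In that case $\Kap_\F(\Pi)$ is the least rank of a matrix over $\F$ whose zeros are exactly the incidences of $\Pi$. In other words, it is the least $r$ for which the points of $\Pi$ can be placed in $\F^r$ so that each line of $\Pi$ is cut out by a linear hyperplane.
\end{remark}

The matrix $I(\Pi)$ always has tropical rank three \cite{DSS05}. Research Problem~5 of Guterman and Shitov \cite{GS16} asks for the asymptotic growth of $\Kap_\F(\Pi)$, for a fixed ground field, as $q\to\infty$. We follow the formulation in \cite[Remark~2.12]{Kim26}, which asks in particular whether the rank is bounded, polylogarithmic, polynomial or linear. Over an infinite field there is an easy upper bound of $q+2$. Give the points distinct labels $z_P\in\F$, and take the matrix with entries $\prod_{P'\in L}(z_P-z_{P'})$.

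In the other direction, the lower bound recorded in the tropical literature is $\Kap_\F(\Pi)\ge4$, which holds when $\Pi$ cannot be coordinatized inside $\F$ \cite{DSS05}. The recent study \cite{Kim26} leaves open whether the rank grows at all. In characteristic zero one can deduce $\Omega(q^{1/4})$ from a theorem on sign rank \cite{AMY17}, as we explain in Section~\ref{ssec:related}. A rank $r$ solution has about $2q^2r$ parameters and must satisfy about $q^3$ equations, so one might expect the truth to be of order $q$. We show that for the classical planes it is about $\sqrt q$.

\begin{theorem}\label{thm:main}
Let $\Pi$ be a projective plane of order $q$.
\begin{enumerate}
\item[(a)] For every field $\F$ of characteristic zero,
\[
\Kap_\F(\Pi)\ \ge\ \sqrt q+1+\frac1{\sqrt q}.
\]
\item[(b)] If $\Pi$ is a translation plane and $q=p^s$ with $p$ prime, then
\[
\Kap_\C(\Pi)\le4\sqrt{sq}+4
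\qquad\text{and}\qquad
\Kap_\R(\Pi)\le4\sqrt{2sq}+4 .
\]
Also $\Kap_\F(\Pi)\le4\sqrt{psq}+4$ for every infinite field $\F$.
\item[(c)] If $\Pi=\PG(2,q)$ and $q$ is a square, then $\Kap_\F(\Pi)\le3\sqrt q+4$ for every infinite field $\F$.
\end{enumerate}
\end{theorem}

Every Desarguesian plane $\PG(2,q)$ is a translation plane, $s\le\log_2q$, and the Kapranov rank is unchanged by transposition. So over $\R$ and $\C$, every sequence of translation planes or their duals, with orders tending to infinity, has Kapranov rank $q^{1/2+o(1)}=n^{1/4+o(1)}$. For $\PG(2,q)$ with $q$ prime or square, the bounds match up to a constant factor. For an arbitrary sequence of planes in characteristic zero the growth is polynomial, between $\sqrt q$ and $q+2$. In Section~\ref{sec:ext} we prove matching bounds for $\PG(d,q)$, and we show that the growth is polynomial over every finite ground field as well.

Part (a) needs a hypothesis on the field, since $\PG(2,q)$ has Kapranov rank three over every infinite field containing $\F_q$ \cite{DSS05}. Some cases of the problem are not settled here. We prove no growing lower bound over infinite fields of positive characteristic. We do not determine the exponent for planes other than translation planes and their duals. Over $\Q$ our bounds determine it when $q=p^{s}$ with $s\to\infty$, and for Desarguesian planes of square order, but not for prime orders.

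\subsection{Related work}\label{ssec:related}

\paragraph{Separations between tropical ranks.}
The following results compare the tropical and Kapranov ranks.
\begin{itemize}
\item Over an infinite field, the cocircuit matrix of a matroid has equal tropical and Kapranov ranks exactly when the matroid is representable \cite{DSS05}. The matrix $I(\Pi)$ is such a matrix, and the Fano plane has Kapranov rank four over $\C$.
\item There are matrices of tropical rank three and arbitrarily large Kapranov rank \cite{KR06}. They are obtained from $I(\Pi)$ by replacing the ones with generic positive numbers, so they do not answer the question for $I(\Pi)$ itself.
\item There are $n\times n$ matrices of tropical rank $n^{1/2+o(1)}$ and Kapranov rank $n-o(n)$ \cite{Shi17}. These also have generic real entries.
\item Kim \cite{Kim26} derives constraints on the leading coefficients of a hypothetical rank three lift of $I(\Pi)$.
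\end{itemize}

\paragraph{Other notions of rank.}
The quantity in Remark~\ref{rem:pattern} is called the minimum rank of a zero--nonzero pattern in matrix theory \cite{DG25}. In communication complexity it is called the nondeterministic rank or support rank \cite{dW03,GHRS26}. Over the integers, the relation $y=ax+b$ is the zero set of a matrix of rank three \cite{GHRS26}. Our results describe what happens when this equation is read modulo a prime.

The closest earlier result concerns \emph{sign rank}, the least rank of a real matrix with a given sign pattern. Alon, Moran and Yehudayoff \cite{AMY17} used Forster's method \cite{For02} to show that projective planes have sign rank $\Omega(\sqrt q)$. If a complex matrix $A$ of rank $r$ vanishes exactly on the incidences, then for small $\varepsilon>0$ the matrix $(\varepsilon-|A_{P,L}|^2)$ has the sign pattern of the plane and rank at most $r^2+1$. This standard reduction gives $r=\Omega(q^{1/4})$. Our proof of part (a) also uses Forster's method, but it works with the zero pattern directly and so avoids the loss of a square root.

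The construction in parts (b) and (c) draws on two familiar ideas. One is Shanks's baby-step giant-step decomposition \cite{Sha71}. The other is the folklore observation that the parity of $m$ signs can be tested in degree $\lceil m/2\rceil$, by comparing the products of the two halves.

\subsection{Preliminaries}

\paragraph{Basic notation.}
We write $\Id$ for an identity matrix and $J$ for an all-ones matrix. The conjugate transpose of a complex vector $x$ is $x^*$. Hermitian matrices carry the inner product $\langle X,Y\rangle=\tr(XY)$ and the associated norm. We often use that a matrix with at most $m$ distinct rows, or at most $m$ distinct columns, has rank at most $m$.

\paragraph{Projective planes.}
In a plane of order $q\ge2$, each line has $q+1$ points, each point is on $q+1$ lines, and two distinct points are on exactly one common line. We use the following standard description of a \emph{translation plane} \cite{And54}. Its order is a prime power $q=p^s$. Its affine points are the pairs $(x,y)\in\F_p^s\times\F_p^s$. Its affine lines are the \emph{vertical} lines $x=c$ and the lines $y=\alpha(x)+b$, where $b\in\F_p^s$ and $\alpha$ ranges over a set of $q$ linear maps $\F_p^s\to\F_p^s$. There is one point at infinity for each parallel class, and these points form the line at infinity. The plane $\PG(2,q)$ is the case where the maps $\alpha$ are the multiplications by elements of $\F_q$.

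\paragraph{Zero patterns.}
A matrix $A$ over $\F$ \emph{fits} a $0/1$ matrix $M$ if $A_{ij}=0$ exactly when $M_{ij}=1$. Let $\mr_\F(M)$ be the least rank of such a matrix. The next lemma is implicit in \cite{DSS05,KR06}.

\begin{lemma}\label{lem:pattern}
Every $0/1$ matrix $M$ satisfies $\Kap_\F(M)\ge\mr_\F(M)$. Equality holds if $\F$ is infinite and every column of $M$ contains a zero.
\end{lemma}
\begin{proof}
Let $\widetilde A$ be a lift of rank $r$, and let $A$ be its matrix of constant terms. Then $A$ fits $M$. Taking the constant term is a ring homomorphism on series without negative exponents. Hence all minors of $A$ of size $r+1$ vanish.

Conversely, let $A$ fit $M$ and have rank $r$. Write $A_{ij}=f_j(u_i)$, with vectors $u_i\in\F^r$ and linear functionals $f_j$. Each $f_j$ is nonzero, because column $j$ of $A$ is nonzero. As $\F$ is infinite, some $w\in\F^r$ has $f_j(w)\ne0$ for all $j$. The matrix with entries $f_j(u_i+tw)=A_{ij}+tf_j(w)$ is a lift of $M$ of rank at most $r$.
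\end{proof}

\paragraph{Isotropic position.}
Our vectors will not be in general position, so we need the form of Forster's lemma that assumes only that no subspace contains too many of them. It is known \cite{Bar98,For02,HM13}, and we prove it here in the complex setting.

\begin{lemma}\label{lem:iso}
Let $u_1,\dots,u_z\in\C^k$ be nonzero. Suppose that every subspace $W'$ with $0<\dim W'<k$ contains fewer than $z\dim W'/k$ of these vectors. Then there is $g\in\mathrm{SL}_k(\C)$ such that the unit vectors $x_i=gu_i/\|gu_i\|$ satisfy $\sum_ix_ix_i^*=(z/k)\Id$.
\end{lemma}
\begin{proof}
Let $\Phi(g)=\sum_i\log\|gu_i\|$. Suppose first that $\Phi$ attains its minimum on $\mathrm{SL}_k(\C)$ at $g$. For every traceless Hermitian $H$, the derivative of $\Phi(e^{\varepsilon H}g)$ at $\varepsilon=0$ is $\langle H,\sum_ix_ix_i^*\rangle$, and it must vanish. So $\sum_ix_ix_i^*$ is a scalar matrix, and its trace is $z$.

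To see that the minimum is attained, we show that $\Phi$ is not bounded above along any sequence $g_m$ with $\|g_m\|\to\infty$. Write
\[
g_m=Q_m\,\mathrm{diag}(e^{t_{m,1}},\dots,e^{t_{m,k}})\,R_m,
\]
where $Q_m,R_m$ are unitary, $t_{m,1}\ge\dots\ge t_{m,k}$, and $\sum_jt_{m,j}=0$. Then $\|t_m\|\to\infty$. After passing to a subsequence, $R_m\to R$ and $t_m/\|t_m\|\to\tau$. The vector $\tau$ is nonzero and nonincreasing, and its coordinates sum to zero.

Let $j(i)$ be the position of the first nonzero coordinate of $Ru_i$. Then $\log\|g_mu_i\|\ge t_{m,j(i)}-O(1)$, so
\[
\liminf_m\frac{\Phi(g_m)}{\|t_m\|}\ \ge\ \sum_i\tau_{j(i)} .
\]
For $1\le j<k$, let $N_j$ be the number of $i$ with $j(i)\le j$. The other vectors lie in a subspace of dimension $k-j$, so $N_j>zj/k$. Since $\tau_j>\tau_{j+1}$ for at least one $j$,
\[
\sum_i\tau_{j(i)}=z\tau_k+\sum_{j<k}(\tau_j-\tau_{j+1})N_j
>\frac zk\Big(k\tau_k+\sum_{j<k}j(\tau_j-\tau_{j+1})\Big)=\frac zk\sum_j\tau_j=0 .
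\]
Thus $\Phi(g_m)\to\infty$ along the subsequence. The sublevel sets of $\Phi$ are therefore compact, and the minimum is attained.
\end{proof}

\section{Proof of the main theorem}

\subsection{Sketch of the proof}

By Lemma~\ref{lem:pattern}, both bounds are statements about matrices that fit $I(\Pi)$. We first describe the two ideas in their simplest cases.

For the lower bound, a fitting matrix of rank $r$ gives unit vectors $x_P,y_L\in\C^r$ with $x_P\perp y_L$ whenever $P\in L$. Suppose that the $x_P$ can be put in isotropic position. The centered tensor squares $X_P=x_Px_P^*-\Id/r$ then sum to zero and have norm less than one. The axioms of a plane imply that the sum of the $X_P$ along a line has norm at most $\sqrt q$ on average. However, each of its $q+1$ terms has inner product exactly $-1/r$ with the centered tensor square of $y_L$. So $(q+1)/r\le\sqrt q$. If isotropic position is impossible, we run this argument inside the subspace that has the most points per dimension.

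For the upper bound, let $q=p$ be prime and let $\omega=e^{2\pi i/p}$. The matrix with entries $\omega^{ax+b}-\omega^y$ vanishes exactly when $y=ax+b$, but its rank is about $p$. Write $x=x'+x''$, where $x'$ and $x''$ each take about $\sqrt p$ values, and move $ax''$ to the other side of the equation. The matrix with entries
\[
\omega^{ax'+b}-\omega^{y}\,\omega^{-ax''}
\]
has the same zeros. Its first term depends on the point only through $x'$. Up to row scaling, its second term depends on the point only through $x''$. So the rank is about $2\sqrt p$. For prime powers we replace $\omega^y$ by a linear combination of $s$ characters.

\subsection{Full proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Lemma~\ref{lem:pattern}, it suffices to bound the rank $r$ of a matrix $A$ over $\F$ that fits $I(\Pi)$. The entries of $A$ generate a field that embeds in $\C$, so we may assume $\F=\C$. Write $A_{P,L}=f_L(u_P)$, with $u_P\in\C^r$ and linear functionals $f_L$. Each $u_P$ is nonzero, since some line misses $P$. For distinct points $P,P'$ there is a line through $P$ that misses $P'$, so $u_P$ and $u_{P'}$ are linearly independent.

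For a nonempty set $Z$ of points, let $k(Z)$ be the dimension of the span of $\{u_P:P\in Z\}$. Choose $Z$ to maximize $|Z|/k(Z)$, and subject to this to minimize $k(Z)$. Let $W$ be the corresponding span, and put $z=|Z|$ and $k=k(Z)$. Comparing $Z$ with the set of all points gives
\begin{equation}\label{eq:density}
\frac zk\ \ge\ \frac nr .
\end{equation}

Suppose first that $Z$ is contained in a line. Then either $z=k=1$, or $k\ge2$ and $z\le q+1$. In both cases $z/k\le(q+1)/2$. So $r\ge2n/(q+1)>2q$, and $r\ge2q+1$ is more than we need.

From now on, assume that no line contains $Z$. Then $k\ge2$, and every $f_L$ is nonzero on $W$.

\begin{claim}\label{cl:frame}
There are unit vectors $x_P\in\C^k$ for $P\in Z$, and $y_L\in\C^k$ for all lines $L$, such that $\sum_{P\in Z}x_Px_P^*=(z/k)\Id$, and $y_L^*x_P=0$ whenever $P\in L\cap Z$.
\end{claim}
\begin{proof}
Let $W'$ be a nonzero proper subspace of $W$, and let $Z'=\{P\in Z:u_P\in W'\}$. If $Z'$ is nonempty, then $k(Z')\le\dim W'<k$, so $|Z'|/k(Z')<z/k$ by the choice of $Z$. In all cases $|Z'|<z\dim W'/k$.

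Identify $W$ with $\C^k$. Lemma~\ref{lem:iso} gives a map $g$ and the vectors $x_P$. The functional $f_L\circ g^{-1}$ is nonzero, so it is a multiple of $y_L^*$ for some unit vector $y_L$. It vanishes on $x_P$ when $P\in L\cap Z$.
\end{proof}

Define
\[
X_P=x_Px_P^*-\frac1k\Id,\qquad Y_L=y_Ly_L^*-\frac1k\Id,\qquad S_L=\sum_{P\in L\cap Z}X_P .
\]
Then $\|X_P\|^2=\|Y_L\|^2=1-1/k$ and $\sum_{P\in Z}X_P=0$. We estimate $\sum_L\|S_L\|^2$ in two ways.

\begin{claim}\label{cl:upper}
$\sum_L\|S_L\|^2=qz(k-1)/k$.
\end{claim}
\begin{proof}
Each point is on $q+1$ lines, and each pair of distinct points is on one line. Therefore
\[
\sum_L\|S_L\|^2=q\sum_{P\in Z}\|X_P\|^2+\Big\|\sum_{P\in Z}X_P\Big\|^2=qz\Big(1-\frac1k\Big). \qedhere
\]
\end{proof}

\begin{claim}\label{cl:lower}
$\sum_L\|S_L\|^2\ge(qz+z^2)/(k(k-1))$.
\end{claim}
\begin{proof}
For $P\in L\cap Z$ we have $\langle X_P,Y_L\rangle=|y_L^*x_P|^2-1/k=-1/k$. By Cauchy--Schwarz,
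\[
\|S_L\|^2\ \ge\ \frac{\langle S_L,Y_L\rangle^2}{\|Y_L\|^2}=\frac{|L\cap Z|^2}{k(k-1)} .
\]
Counting pairs of points as in Claim~\ref{cl:upper} gives $\sum_L|L\cap Z|^2=qz+z^2$.
\end{proof}

Claims~\ref{cl:upper} and~\ref{cl:lower} give $q+z\le q(k-1)^2$, that is, $z\le qk(k-2)$. With \eqref{eq:density} and $k\le r$, we get $n/r\le q(r-2)$. Hence
\[
(r-1)^2\ \ge\ \frac nq+1=q+2+\frac1q=\Big(\sqrt q+\frac1{\sqrt q}\Big)^2 ,
\]
which is the required bound.
\end{proof}

The construction for part (b) applies to arbitrary affine maps, and we state it in that generality. For a prime $p$ and an infinite field $\F$, put
\[
\rho=\rho(\F,p)=
\begin{cases}
1&\text{if }\F=\C,\\
2&\text{if }\F=\R,\\
p&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:split}
Let $\F$ be an infinite field, and let $X=\F_p^m$ and $V=\F_p^s$ with $m\ge0$ and $s\ge1$. Consider matrices with rows indexed by $(x,y)\in X\times V$ and columns indexed by pairs $(\alpha,b)$, where $\alpha:X\to V$ is linear and $b\in V$. There is such a matrix over $\F$, of rank at most $4\sqrt{\rho s|X|}$, whose entry is zero exactly when $y=\alpha(x)+b$.
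\end{lemma}
\begin{proof}
Put $\sigma=\rho s$.

\begin{claim}\label{cl:phi}
There are an injective function $\phi:V\to\F$ and functions $g_1,\dots,g_\sigma,h_1,\dots,h_\sigma:V\to\F$ such that $\phi(y-v)=\sum_{i=1}^\sigma g_i(y)h_i(v)$ for all $y,v\in V$.
\end{claim}
\begin{proof}
We first choose an injective $\psi:\F_p\to\F$ for which the $p\times p$ matrix $(\psi(y-v))$ has rank at most $\rho$. Over $\C$, take $\psi(y)=e^{2\pi iy/p}$. Over $\R$, take $\psi(y)=\cos(2\pi y/p+1)$. The rank is at most two by the addition formula. If two distinct residues had the same image, then $2$ would be a rational multiple of $\pi$, so $\psi$ is injective. Over any other infinite field, take any injective $\psi$.

Now let $\phi(v)=\sum_{j=1}^sc_j\psi(v_j)$. For each pair $v\ne v'$, the equation $\phi(v)=\phi(v')$ confines $(c_1,\dots,c_s)$ to a proper subspace of $\F^s$. As $\F$ is infinite, we can avoid all these subspaces. The matrix $(\phi(y-v))$ is a sum of $s$ matrices of rank at most $\rho$.
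\end{proof}

\begin{claim}\label{cl:bsgs}
For every real $T$ with $1\le T<|X|$, there are sets $X',X''\subset X$ with $X=X'+X''$, $|X''|\le T$ and $|X'|\le4|X|/T$.
\end{claim}
\begin{proof}
Choose $j$ with $p^j\le T<p^{j+1}$, so that $0\le j<m$, and let $h=\lfloor T/p^j\rfloor$. Take
\begin{align*}
X''&=\F_p^j\times\{0,1,\dots,h-1\}\times\{0\}^{m-j-1},\\
X'&=\{0\}^j\times\{0,h,2h,\dots,(\lceil p/h\rceil-1)h\}\times\F_p^{m-j-1}.
\end{align*}
Then $X=X'+X''$ and $T/2\le|X''|\le T$. Since $\lceil p/h\rceil\le2p/h$, we have $|X'|\le2|X|/|X''|\le4|X|/T$.
\end{proof}

If $|X|\le4\sigma$, use the entries $\phi(\alpha(x)+b)-\phi(y)$. This matrix has the required zeros, and its rank is at most $|X|+1\le2|X|\le4\sqrt{\sigma|X|}$.

Otherwise $T=2\sqrt{|X|/\sigma}$ satisfies $1\le T<|X|$. Apply Claim~\ref{cl:bsgs}, and fix for each $x\in X$ a decomposition $x=x'+x''$ with $x'\in X'$ and $x''\in X''$. Define
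\[
A_{(x,y),(\alpha,b)}=\phi\big(\alpha(x')+b\big)-\phi\big(y-\alpha(x'')\big).
\]
As $\phi$ is injective and $\alpha$ is additive, this entry is zero exactly when $y=\alpha(x)+b$. The first term depends on the row only through $x'$, so it has rank at most $|X'|$. The second term is $\sum_ig_i(y)\,h_i(\alpha(x''))$. Each summand is a row scaling of a matrix that depends on the row only through $x''$, so the second term has rank at most $\sigma|X''|$. Altogether the rank of $A$ is at most
\[
\frac{4|X|}{T}+\sigma T=4\sqrt{\sigma|X|}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
By Lemma~\ref{lem:pattern}, it suffices to construct a matrix of small rank that fits $I(\Pi)$. Call the submatrix indexed by the affine points and the non-vertical affine lines the \emph{main block}.

\begin{claim}\label{cl:infinity}
If a matrix of rank $R$ over an infinite field fits the main block, then a matrix of rank at most $R+4$ fits $I(\Pi)$.
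\end{claim}
\begin{proof}
Give distinct labels in $\F$ to the $q$ vertical lines and the line at infinity. For an affine point $P$ and one of these $q+1$ lines $L$, let the entry be the label of $L$ minus the label of the vertical line through $P$. This block has rank at most two.

Next give distinct labels to the points at infinity. For such a point $P$ and an affine line $L$, let the entry be the label of $P$ minus the label of the point at infinity on $L$. This block also has rank at most two.

The remaining entries pair a point at infinity with the line at infinity, and we set them to zero. Each block has the correct zeros. The rank of the whole matrix is at most the sum of the ranks of the blocks.
\end{proof}

For part (b), apply Lemma~\ref{lem:split} with $X=V=\F_p^s$, and keep the columns that are lines of $\Pi$. This fits the main block with rank at most $4\sqrt{\rho sq}$. Since $\rho\le p$ in all cases, Claim~\ref{cl:infinity} gives the three stated bounds.

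For part (c), let $E$ be the subfield of $\F_q$ of order $\sqrt q$, and fix $\xi\in\F_q\setminus E$. Write each $v\in\F_q$ as $v_1+v_2\xi$ with $v_1,v_2\in E$. Choose an injective $\psi:E\to\F$. As in Claim~\ref{cl:phi}, choose $c\in\F$ so that $\phi(v)=\psi(v_1)+c\,\psi(v_2)$ is injective on $\F_q$. To the point $(x,y)$ and the line $y=ax+b$, assign the entry
\[
\phi(ax_2\xi+b)-\phi(y-ax_1)=\phi(ax_2\xi+b)-\psi(y_1-a_1x_1)-c\,\psi(y_2-a_2x_1).
\]
This entry is zero exactly when $y=ax+b$. The first term on the right depends on the row only through $x_2$. The second depends on the column only through $a_1$, and the third only through $a_2$. So each term has rank at most $\sqrt q$, and Claim~\ref{cl:infinity} gives the bound $3\sqrt q+4$.
\end{proof}

\section{Higher dimensions and finite ground fields}\label{sec:ext}

Both halves of the proof extend to projective spaces. Let $I_{d,q}$ be the point--hyperplane incidence matrix of $\PG(d,q)$. It has tropical rank $d+1$ \cite{DSS05}.

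\begin{theorem}\label{thm:spaces}
Let $d\ge2$ and $q=p^s$. For every field $\F$ of characteristic zero,
\[
q^{(d-1)/2}\ <\ \Kap_\F(I_{d,q})\ \le\ 50\sqrt{\rho s}\;q^{(d-1)/2}.
\]
The upper bound holds for every infinite field.
\end{theorem}
\begin{proof}
For the lower bound, let $n>q^d$ be the number of points. Define $r,Z,z,k,W$ as in the proof of Theorem~\ref{thm:main}(a), with hyperplanes in place of lines. Let $\Sigma$ be the projective subspace spanned by $Z$, and let $e$ be its dimension. If $e\le1$, then as before $r\ge2n/(q+1)\ge n/q>q^{d-1}$.

Suppose that $e\ge2$. For each hyperplane $L$ of $\Sigma$, choose a hyperplane of $\PG(d,q)$ that meets $\Sigma$ in $L$. Its functional is nonzero on $W$, because $Z\not\subset L$. So Claim~\ref{cl:frame} holds with $L$ ranging over the hyperplanes of $\Sigma$. Two distinct points of $\Sigma$ lie on $\lambda=(q^{e-1}-1)/(q-1)$ of these, and one point lies on $\lambda+\theta$ of them, where $\theta=q^{e-1}$. The computations in Claims~\ref{cl:upper} and~\ref{cl:lower} now give
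\[
\frac{\theta z+\lambda z^2}{k(k-1)}\ \le\ \sum_L\|S_L\|^2\ =\ \frac{\theta z(k-1)}{k}.
\]
Hence $z\le(\theta/\lambda)\,k(k-2)\le qk(k-2)$. By \eqref{eq:density}, $r^2>r(r-2)\ge n/q>q^{d-1}$.

For the upper bound, represent each point by the vector $(x_0,\dots,x_d)$ whose first nonzero coordinate is $1$, say in position $i$. Represent each hyperplane by the vector $(a_0,\dots,a_d)$ whose last nonzero coordinate is $1$, say in position $j$. This divides the matrix into blocks indexed by $(i,j)$. If $j<i$, all pairs in the block are incident, and we use the zero matrix. If $j=i$, none are, and we use $J$. If $j>i$, the incidence condition is
\[
-x_j=a_i+\sum_{i<l<j}a_lx_l .
\]
Lemma~\ref{lem:split}, with $X=\F_q^{\,j-i-1}$ and $V=\F_q$ viewed as $\F_p$-spaces, fits this block with rank at most $4\sqrt{\rho s}\,q^{(j-i-1)/2}$. There are $h+1$ blocks with $j-i=d-h$. So the total rank is at most
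\[
d+1+4\sqrt{\rho s}\,q^{(d-1)/2}\sum_{h\ge0}(h+1)2^{-h/2}\ \le\ 50\sqrt{\rho s}\,q^{(d-1)/2},
\]
since the series is less than $11.7$ and $d+1\le3\cdot2^{(d-1)/2}$. Lemma~\ref{lem:pattern} turns this into a bound on the Kapranov rank.
\end{proof}

Over a finite ground field, the usual argument with entrywise powers shows that the growth is again polynomial, and that it can be linear in $n$.

\begin{proposition}\label{prop:finite}
Let $\F$ be a field with $Q$ elements, and let $\Pi$ be a projective plane of order $q$. Then $\Kap_\F(\Pi)\ge q^{1/(Q-1)}$. If the characteristic of $\F$ does not divide $q$, then $\Kap_\F(\Pi)\ge n^{1/(Q-1)}$. In particular, $\Kap_{\F_2}(\Pi)=n$ when $q$ is odd.
\end{proposition}
\begin{proof}
Let $A$ fit $I(\Pi)$ and have rank $r$. Raising each entry to the power $Q-1$ gives $B=J-I(\Pi)$. So $B$ is a submatrix of the $(Q-1)$-fold tensor power of $A$, and its rank is at most $r^{Q-1}$.

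Take a line $L$ and a point $P\notin L$. The points of $L$ and the lines through $P$ index a copy of $J-\Id$ of size $q+1$ inside $B$, so $B$ has rank at least $q$. Moreover, over the integers, $BB^{\mathsf T}=q\,\Id+(q^2-q)J$, which has determinant $q^{n+3}$. So $B$ has rank $n$ when the characteristic does not divide $q$. Lemma~\ref{lem:pattern} now gives all three statements.
\end{proof}

\end{document}
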